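\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hO}{\hat\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{On exact unitarity in quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Embacher's ``minimal'' interpretation of quantum cosmology grants exact status only to the solutions of the Wheeler-DeWitt equation and their Klein-Gordon product, and regards unitarity as approximate. We prove that this structure contains an exact unitarity law. Our models are closed Friedmann universes with any number of scalar fields in a single-well potential, among them the non-separable Hawking model. Every normalizable wave function either tends to zero at large scale factor or outgrows all powers of it. For every decomposition into expanding and contracting modes, the wave functions of the first kind form the graph of a unitary operator between the two sectors. No WKB- or adiabatic approximation is involved.

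The probability of the ``cosmic catastrophe'' associated with the second kind thus becomes an exactly defined number. It equals $1/2$ for every purely expanding state. For the no-boundary wave function of the Hawking model, its average over any interval of masses tends to $1/2$ when the cutoff on the scalar field is removed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This article asks how much of quantum mechanics follows {\it exactly} from the space $\HH$ of solutions to the Wheeler-DeWitt equation and the indefinite scalar product $Q$. In the scheme that Embacher \cite{E1} built on these two objects, unitarity is recovered only locally in minisuperspace and only to WKB-accuracy. The scheme also distinguishes ``true'' from ``false'' local quantum mechanics, the latter signalling that the history of the universe breaks off at maximal expansion. This distinction was left imprecise, with the speculation that it amounts to boundedness of the wave function. We settle both matters for a class of closed models which contains the example of Ref.~\cite{E1}.
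\medskip

Section 2 specifies the models, and Section 3 reviews what is known. In Section 4 we state our main result: true and false wave functions are separated by a sharp dichotomy, and the true ones carry a unitary map from expansion to recontraction. Section 5 draws the consequences for the probability of a catastrophe, and Section 6 comments on the scope of the results.
\medskip

As an application, Section 7 treats the no-boundary wave function in the Hawking model. The proofs of the two theorems are collected in Section 8, which plays the role of an appendix.

\section{Closed minisuperspace models}

Consider a closed Friedmann universe with scale factor $a=e^\alpha$ and homogeneous scalar fields $\phi\in\mathbb{R}^d$. With a prime denoting $\partial_\alpha$, the Wheeler-DeWitt equation \cite{DeWitt} is
\begin{equation}
\psi''+(\hat H-ka^4)\psi=0,\qquad \hat H=-\Delta_\phi+a^6V(\phi).
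\label{wdw}
\end{equation}
The physical value of the curvature coefficient is $k=1$. Rescaling $a$ turns a pair $(V,k)$ with $k>0$ into $(k^{-3/2}V,1)$, so varying $k$ means varying the strength of the potential. We make {\it two} assumptions on the smooth function $V$.
\begin{itemize}
\item[(a)] Its only critical point is $\phi=0$, where $V=0$ and the Hessian is positive definite.
\item[(b)] For some $s>0$ we have $V\ge c|\phi|^s$ if $|\phi|\ge1$, and $|\partial^\beta V|\le C_\beta(1+|\phi|)^s$ for all $\beta$.
\end{itemize}
The Hawking model \cite{Hawking} is the case $d=1$, $V=m^2\phi^2$. Several fields of different masses and positive quartic couplings are admitted as well.
\medskip

We write $u=\psi(a,\cdot)$ and $v=\psi'(a,\cdot)$, and denote the $L^2(\mathbb{R}^d)$ product by $\langle\,,\rangle$. Put $\hO=(\hat H+a^4)^{1/2}$ and
\begin{equation}
Q(\psi_1,\psi_2)=-\frac i2\big(\langle u_1,v_2\rangle-\langle v_1,u_2\rangle\big),\qquad
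n(\alpha)=\langle u,\hO u\rangle+\langle v,\hO^{-1}v\rangle .
\end{equation}
Then $Q$ is conserved and $|Q(\psi,\psi)|\le n/2$. We define $\HH$ as the space of solutions with finite $n$. This does not depend on the slice. Indeed, the usual energy estimate makes the evolution bounded on $D(\hO)\times L^2$. Conservation of $Q$ makes it bounded on the dual space $L^2\times D(\hO)^*$, and $\sqrt n$ is the interpolation norm halfway between the two. Smooth data of compact support are dense and keep these properties under evolution, so identities need only be checked for them.
\medskip

As in Ref.~\cite{E1}, a {\it decomposition} $K$ is a $Q$-orthogonal splitting $\HH=\HH^+\oplus\HH^-$, with $K=\pm1$ on $\HH^\pm$, such that
\[
\|\psi\|_K^2=Q(\psi^+,\psi^+)-Q(\psi^-,\psi^-)
\]
defines a norm equivalent to $\sqrt n$. The numbers $\|\psi^+\|_K^2$ and $\|\psi^-\|_K^2$ are the relative probabilities for contraction and expansion. Each slice provides an example $K_a$, in which $\HH^\pm$ is given by $v=\pm i\hO u$ and $\|\psi\|^2_{K_a}=n/2$.

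\section{Approximate unitarity and the final condition}

At leading WKB-order, $\pm Q$ reduces to the product conserved by an effective Schr\"odinger equation \cite{Vilenkin,E1}. For a positive Wheeler-DeWitt potential, Embacher later obtained a unitary evolution as a formal series, leaving its convergence open \cite{E3}. Unitarity has since been established at next-to-leading order \cite{Chataignier}, and at arbitrary orders of a modified Born-Oppenheimer scheme \cite{KW}. Held and Maxfield \cite{HM} relate $Q$ to the group averaging product in perturbation theory around classical backgrounds, and note that a recollapsing universe has zero Klein-Gordon norm. Results beyond perturbation theory concern separable models \cite{Marolf1} and idealizations such as a frozen inflaton \cite{Gielen} or a delta function potential \cite{LM}.
\medskip

In non-separable models, the return of the universe has been treated adiabatically. Kiefer and Zeh \cite{Kiefer,KZ} impose decay at large $a$ as a ``final condition''. Damped solutions of the Hawking model were studied by Hawking and Page \cite{HP2}, and Marolf \cite{Marolf2} gave a WKB-treatment of Bianchi IX. Closest to our subject are Refs.~\cite{E1,E2}. There each oscillator level $j$ of the Hawking model is assigned a growing and a decaying approximate solution, which we call $\Phi_j^+$ and $\Phi_j^-$. The existence of an exact basis of this kind is conjectured, and the $\Phi_j^+$ are held responsible for the catastrophe.
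\medskip

Such arguments take $a\to\infty$ at fixed $j$. At any given $a$, however, the infinitely many levels $j\gtrsim ma^3$ are strongly coupled. During inflation $j$ grows roughly like $a^3$, whereas the turning point only advances as $j\approx a/2m$. A level-by-level analysis therefore cannot exclude a loss of flux to $a=\infty$. To our knowledge, neither the absence of this loss nor the completeness of the decaying solutions has been proved before, even for the Hawking model.
\medskip

We use positive commutators and propagation observables, methods that come from scattering theory \cite{Mourre,SS}. Estimates of this type are known for Klein-Gordon operators on asymptotically flat backgrounds \cite{Vasy,NT}, which do not cover (\ref{wdw}). What is new here are the particular observables, which control inflation and the turning point uniformly in the matter energy.

\section{``True'' and ``false'' wave functions}

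To state the result, fix $\lambda>k$ and a decomposition $K$. Place an absorbing wall at $\alpha=b$ by demanding
\begin{equation}
v=-i(\hat H+\lambda a^4)^{1/2}u\qquad\text{at }\alpha=b .
\label{wall}
\end{equation}
These solutions form the negative sector of another decomposition. Their projection onto $\HH^-$ is bounded below, because $Q\le0$ on them. It also has dense range: a vector of $\HH^-$ orthogonal to the range lies in the positive sector of that other decomposition, and hence vanishes. Thus (\ref{wall}) is equivalent to $\psi^+=R_b\psi^-$, with a contraction $R_b:\HH^-\to\HH^+$.
\medskip

\noindent{\bf Theorem 1.} {\it Let $V$ satisfy (a) and (b), and let $k>0$.
\begin{itemize}
\item[(i)] As $a\to\infty$, every $\psi\in\HH$ is either {\rm true}, meaning that
\[
\int|\psi(a,\phi)|^2d\phi\to0\quad\text{and}\quad\int_\alpha^{\alpha+1}n\to0,
\]
or {\rm false}, meaning that $a^{-N}\int_{\mathcal U}|\psi(a,\phi)|^2d\phi\to\infty$ for every $N$ and every neighbourhood $\mathcal U$ of $\phi=0$.
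\item[(ii)] For every decomposition $K$ there is a unitary operator $R$ from $\HH^-$ onto $\HH^+$ such that $\psi$ is true if and only if $\psi^+=R\psi^-$. It is the strong limit of $R_b$ as $b\to\infty$.
\item[(iii)] The space $\LL$ of true wave functions is its own $Q$-orthogonal complement.
\end{itemize}}
\medskip

Part (i) proves a precise form of the speculation in Ref.~\cite{E1}. A bounded wave function in $\HH$ is true, and even a polynomial bound near $\phi=0$ enforces the final condition. By part (ii), every expanding state is the expanding part of exactly one true wave function, and the return preserves all scalar products. This holds for every $K$, so the non-uniqueness of the decomposition does not affect it. In particular, no non-zero bounded element of $\HH$ is purely expanding. Part (iii) expresses truth in the language of the minimal interpretation, as the vanishing of $Q(\Xi,\psi)$ for all reference states $\Xi\in\LL$.

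\section{The probability of a catastrophe}

By Theorem 1, $\HH=\LL\oplus K\LL$ is an orthogonal sum with respect to $\|\cdot\|_K$. In the approximation of Ref.~\cite{E1} one has $K\Phi_j^-=i\Phi_j^+$, so $K\LL$ is the exact counterpart of the span of the catastrophic states. The probability rule of that article assigns to it the weight
\begin{equation}
P(\psi)=\frac{\|\psi^+-R\psi^-\|_K^2}{2\|\psi\|_K^2}
=\frac12-\frac{\re Q(\psi^+,R\psi^-)}{\|\psi\|_K^2}\,.
\label{P}
\end{equation}
This is the squared distance of $\psi/\|\psi\|_K$ from $\LL$. It vanishes precisely for true wave functions, and {\it it equals $1/2$ for every purely expanding or purely contracting state}.
\medskip

Candidates for the wave function of the universe are usually not normalizable. Cutting one off and normalizing gives a sequence that tends weakly to zero. For such sequences there is a universal answer. In stating it, we identify the spaces $\HH$ for different $k$ through their Cauchy data on a slice $a_0$.
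\medskip

\noindent{\bf Theorem 2.} {\it Let $a_0$ be sufficiently large and $K=K_{a_0}$. Let $\psi_j$ be normalized Cauchy data at $a_0$ which do not depend on $k$ and tend weakly to zero. Then, for every $\mu\in L^1(0,1)$,}
\begin{equation}
\lim_{j\to\infty}\int_0^1\mu(k)\,P(\psi_j;k)\,dk=\frac12\int_0^1\mu(k)\,dk .
\label{half}
\end{equation}
\medskip

The restriction to $k<1$ is only a normalization, since $V$ may be rescaled. The limit is the same if $P$ is computed with any other $K_a$, $a$ large.

\section{Comments}

The unitarity in Theorem 1 relates the two ends of a complete expansion and recontraction. We do not claim that the local Schr\"odinger equations of Ref.~\cite{E1} become exact. However, the proof limits the long-range effects discussed there. For a true wave function, the phase space averages in (\ref{transport}) obey the classical transport law up to an error whose integral over {\it all} later slices is $O(1/a)$.
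\medskip

Our class of models is narrower than the one for which the minimal interpretation was proposed. A cosmological constant, further critical points of $V$ and anisotropies are not treated. Nor do we prove the growth rate $e^{a^2/2}$ suggested by the adiabatic approximation. Finally, reading (\ref{P}) as the probability of a catastrophe is a matter of interpretation. A reader who prefers to impose the final condition may read it as the fraction of a state that has to be discarded.

\section{The no-boundary wave function in the Hawking model}

Take $V=m_0^2\phi^2$ and $0<k<1$. After rescaling, this is the Hawking model with mass $m=m_0k^{-3/4}$, and $a=a_0$ is a slice of fixed $ma^3$. Since $m_0$ is arbitrary, every mass is covered. Following Hawking and Page \cite{HP1}, we characterize the no-boundary wave function by $\psi_{\rm NB}\to1$ as $a\to0$. More precisely, let
\[
E[w]=\int e^{-|\phi-\phi_0|}\Big(|w'|^2+|\partial_\phi w|^2+(m_0^2a^6\phi^2+a^2)|w|^2\Big)d\phi ,
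\]
and require $E[\psi_{\rm NB}-1]=O(a^8)$ at fixed $\phi_0$.
\medskip

To construct this solution, write it as $\psi_0+w$ with $\psi_0=J_0(m_0a^3\phi/3)$. Then $E[\psi_0-1]=O(a^{12})$. By Bessel's equation, $w$ must solve (\ref{wdw}) with the source $\partial_\phi^2\psi_0+ka^4\psi_0$, which is bounded by $Ca^4$ for $a\le a_0$. One integration by parts gives
\[
E'\le(7+Ca)E+Ca^4\sqrt E ,
\]
uniformly in $\phi_0$ and $k$. The solution with zero data at $a_-$ therefore has $\sqrt E\le Ca^4$. Without a source, $\sqrt E$ grows by at most a factor $C(a/a_-)^{7/2}$. Since $7/2<4$, these solutions converge as $a_-\to0$, and the limit is the only solution with $E[w]=O(a^8)$. At $a=a_0$ we obtain
\begin{equation}
\int_{\phi_0}^{\phi_0+1}\Big(|w'|^2+|\partial_\phi w|^2+(1+\phi^2)|w|^2\Big)d\phi\le C
\qquad\text{for all }\phi_0,\ k .
\label{local}
\end{equation}
\medskip

Let $\psi_L\in\HH$ arise from multiplying the data of $\psi_{\rm NB}$ at $a_0$ by $\zeta_L=\zeta(\phi/L)$, where $\zeta\in C_c^\infty$ equals $1$ on $[-1,1]$. Operator monotonicity of the square root gives $\hO\ge(m_0^2a^6\phi^2+a^4)^{1/2}$. Hence the truncated data of $\psi_0$ have
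\[
n\ge m_0a_0^3\int_{-L}^L|\phi|\,\psi_0^2\,d\phi\ge cL
\]
for large $L$. By (\ref{local}), those of $w$ have
\[
n\le\|\zeta_Lw\|\,\|\hO\zeta_Lw\|+C\int\frac{|\zeta_Lw'|^2}{1+|\phi|}\,d\phi\le C\sqrt L .
\]
After normalization, $\psi_L$ thus differs from the truncated $\psi_0$ by $O(L^{-1/4})$, uniformly in $k$. The data of the latter do not depend on $k$. They tend weakly to zero, because before normalization their $Q$-product with any compactly supported data is eventually constant. Theorem 2 now gives the following.
\medskip

\noindent{\bf Corollary.} {\it For all masses $m_2>m_1>m_0$,}
\begin{equation}
\lim_{L\to\infty}\frac1{m_2-m_1}\int_{m_1}^{m_2}P(\psi_L)\,dm=\frac12\,.
\end{equation}
{\it Moreover, $\limsup_{L\to\infty}P(\psi_L)\ge1/2$ for almost every $m>m_0$.}
\medskip

The second statement follows from (\ref{half}) and Fatou's lemma, with $\mu$ the indicator function of the exceptional set. Ref.~\cite{E1} found hints of a non-zero probability, and suspected that broken and unbroken histories have comparable weight. In the limit above their weights are equal. The corollary says nothing about one prescribed mass, or about a cutoff kept at the Planck density.

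\section{Phase space estimates}

We now prove Theorems 1 and 2. Until the last step we put $k=1$, which changes $n$ only by a bounded factor. We work at $a\ge a_*=e^{\alpha_*}$, with $a_*$ large depending on $V$. Constants $c,C>0$ are independent of $a$ and $\psi$.
\medskip

\noindent{\it Symbols.} On the phase space with coordinates $(\phi,p)$, put
\begin{gather*}
H=p^2+a^6V,\qquad\Omega^2=H+a^4,\qquad A=H-a^4,\\
y=\frac H{a^4},\qquad\theta=\frac{a^4}{\Omega^2},\qquad
\rho=\frac{\Omega}{\Omega+a^3},\qquad h=\frac1{\rho\Omega}.
\end{gather*}
From $\Omega\ge a^2$ we get
\begin{equation}
\frac1{2a}\le\rho\le\frac\Omega{a^3},\qquad h\le\frac{2a}\Omega\le\frac2a,\qquad\Omega h^3\le\frac{8a}\Omega .
\label{h}
\end{equation}
We write $f\in S(M)$ if $|\partial_\alpha^j\partial_\phi^\beta\partial_p^\gamma f|\le C_{j\beta\gamma}M\rho^{-|\beta|}\Omega^{-|\gamma|}$. Since $\min(1,|\phi|)\le C\rho$, a function of $\phi$ that is bounded with all derivatives and vanishes to order $j$ at the origin lies in $S(\rho^j)$.
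\medskip

Assumptions (a) and (b) give $|\nabla V|\le C(\sqrt V+V)$ and $|\partial^\beta V|\le C_\beta(1+V)$. Hence $\Omega^t\in S(\Omega^t)$ for all real $t$, and the metric $g=\rho^{-2}d\phi^2+\Omega^{-2}dp^2$ is slowly varying. They also give
$\sqrt{V(\phi+\delta\phi)}\le C(\sqrt{V(\phi)}+|\delta\phi|)(1+|\delta\phi|)^{s/2}$.
The values of $\Omega$ at two points therefore differ by at most a factor
$C(1+a|\delta\phi|+a^{-2}|\delta p|)^{1+s/2}$, and so do those of $\rho$. The dual metric $\Omega^2d\phi^2+\rho^2dp^2$ dominates $a^4d\phi^2+dp^2/4a^2$. Thus $g$, $\Omega$ and $\rho$ are temperate, uniformly in $a$.
\medskip

We may therefore use the Weyl-H\"ormander calculus with uniform constants (Ref.~\cite{Hormander}, Sections 18.5 and 18.6). Let $f^w$ be the Weyl quantization of $f$, and $\{f_1,f_2\}=\partial_pf_1\cdot\partial_\phi f_2-\partial_\phi f_1\cdot\partial_pf_2$. We need three facts.
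\begin{itemize}
\item If $f_j\in S(M_j)$, then $f_1^wf_2^w-(f_1f_2)^w$ has a symbol in $S(M_1M_2h)$, and $i[f_1^w,f_2^w]-\{f_1,f_2\}^w$ has a symbol in $S(M_1M_2h^3)$.
\item Symbols in $S(1)$ give bounded operators. Symbols in $S(M)$ give compact operators if $M\to0$ at infinity.
\item A non-negative matrix symbol in $S(1/h)$ gives an operator bounded below (the sharp G{\aa}rding inequality). By (\ref{h}), one in $S(1)$ gives an operator $\ge-C/a$.
\end{itemize}

\noindent{\it Quadratic forms.} We call a quadratic form in $(u,v)$ {\it compact} if it is continuous along weakly convergent sequences. We write $\simeq$ for equality up to a compact form bounded by $Cn/a$. For real $f_1\in S(\Omega)$, $f_2\in S(\Omega^{-1})$, $f_3\in S(1)$, define
\[
[f_1,f_2,f_3]=\langle u,f_1^wu\rangle+\langle v,f_2^wv\rangle+2\re\langle v,if_3^wu\rangle,
\qquad n[\chi]=[\chi\Omega,\chi/\Omega,0].
\]
These forms are bounded by $Cn$. A term whose symbol class carries an extra factor $a/\Omega$ is $\simeq0$. Furthermore,
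\begin{equation}
n[1]\simeq n,\qquad [f_1,f_2,f_3]\ge-Cn/a\quad\text{if }f_1,f_2\ge0,\ f_3^2\le f_1f_2 .
\label{garding}
\end{equation}

To verify this, call an operator small if it is compact with norm $O(1/a)$, and let $\Lambda=(\Omega^{1/2})^w$. Its products with $(\Omega^{-1/2})^w$, in either order, equal $1+$small. So $\Lambda$ is self-adjoint on its maximal domain, and $\Lambda^{-1}=(\Omega^{-1/2})^w(1+\text{small})$. In the same way $\hO^{-2}=(\Omega^{-2})^w(1+\text{small})$, and hence $(\Lambda^4-\hO^2)\hO^{-2}$ is small. By the Kato-Rellich theorem, $\Lambda^4$ and $\hO^2$ have the same domain. It follows that $\Lambda^8\le(1+C/a)\hO^4$ and, at fixed $a$, that $\Lambda^8\le(1+\epsilon)\hO^4+C_\epsilon$ for all $\epsilon>0$. The same holds with $\Lambda^8$ and $\hO^4$ exchanged. The fourth root is operator monotone and $\hO^{-1}$ is compact, so $\hO^{-1/2}\Lambda^2\hO^{-1/2}=1+$small. With $W=(\Lambda u,\Lambda^{-1}v)$ we obtain
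\[
n\simeq\|W\|^2,\qquad
[f_1,f_2,f_3]\simeq\Big\langle W,\begin{pmatrix}f_1/\Omega&-if_3\\ if_3&\Omega f_2\end{pmatrix}^{\!w}W\Big\rangle ,
\]
and all claims follow from the three facts.
\medskip

\noindent{\it The basic identity.} Let $F,G\in S(\Omega^{-1})$ and $B\in S(1)$ be real, with $\{A,F\}\in S(1)$ and $\{A,B\}\in S(\Omega)$. In the next two lines only, these letters stand for the Weyl operators. From $u'=v$ and $v'=-Au$, the form
\[
\E=\langle v,Fv\rangle+\re\langle u,AFu\rangle+\re\langle v,(2iB-G)u\rangle
\]
has the exact derivative
\begin{align*}
\E'={}&\langle v,(F'-G)v\rangle+\re\langle v,([A,F]+2iB'-G')u\rangle\\
&+\re\langle u,((AF)'+AG-i[A,B])u\rangle .
\end{align*}
Relative to the classes of $f_1,f_2,f_3$, the product remainders carry a factor $h$ and the commutator remainders a factor $\Omega h^3$. The mixed terms with $G$ and $G'$ carry a factor $1/\Omega$. By (\ref{h}),
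\begin{equation}
\E\simeq[AF,F,B],\qquad
\E'\simeq\big[(AF)'+AG-\{A,B\},\ F'-G,\ B'-\tfrac12\{A,F\}\big].
\label{basic}
\end{equation}
\medskip

\noindent{\it The turning point.} Let $\xi_0(\phi)$ be a compactly supported vector field equal to $\phi$ near the origin, and put $\eta=\frac32\xi_0\cdot p\in S(\rho\Omega)$. Then
\[
H'+\{H,\eta\}=3H+e,\qquad e=3p\cdot(D\xi_0-1)p+3a^6\big(V-\tfrac12\xi_0\cdot\nabla V\big).
\]
The last bracket vanishes to third order at the origin, and $\rho\ge c$ away from it. Using $a^3\rho\le\Omega$, we find $e\in S(\rho\Omega^2)$. Let $\E_0$ be the form belonging to
\[
F=\Omega^{-1},\qquad G=F'+a^4\Omega^{-3},\qquad B=-2a^4\Omega^{-3}\eta .
\]
Here $\{A,F\}=0$, $B\in S(a/\Omega)$, and $\{A,B\}=-2a^4\Omega^{-3}\{H,\eta\}\in S(\Omega)$. The second entry of $\E_0'$ in (\ref{basic}) is $-\theta/\Omega$. The first is
\[
a^4\Omega^{-3}\big(2H'-8H+A+2\{H,\eta\}\big)=-\theta\Omega+2a^4\Omega^{-3}e ,
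\]
whose last term lies in $S(\Omega\cdot a/\Omega)$. We have thus found
\begin{equation}
\E_0\simeq[A/\Omega,1/\Omega,0]\simeq n-2a^4\langle u,\hO^{-1}u\rangle,\qquad\E_0'\simeq-n[\theta].
\label{key}
\end{equation}

By (\ref{garding}) we can fix $C_0$ such that $\nu=n[\theta]+C_0n/a\ge0$. Then $\E_0\ge n-2\nu-Cn/a$ and $\E_0'\le-\nu+Cn/a$. For $a_*$ large and a suitable $C_1$, this gives
\begin{equation}
n\le2\E_0+4\nu,\qquad\E_0'\le-\frac\nu2+\frac{C_1}a\E_0,\qquad
\big(e^{C_1/a}\E_0\big)'\le-\frac\nu2 .
\label{mono}
\end{equation}
If $\E_0(b)\ge0$, then $\E_0\ge0$ on $[\alpha_*,b]$, and integration yields
\begin{equation}
\int_{\alpha_*}^b\nu\le Cn(\alpha_*),\qquad
\int_\alpha^{\alpha+1}n\le Cn(\alpha_*)\quad(\alpha_*\le\alpha\le b-1).
\label{apriori}
\end{equation}
We show next that $\psi$ is false if $\E_0$ is negative somewhere, and true otherwise.
\medskip

\noindent{\it False wave functions.} Suppose that $\E_0$ becomes negative. By (\ref{mono}) it stays below a negative constant, so $n$ stays above a positive one. Moreover $n\le4\nu$, and hence $\E_0'\le-n/8$.

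Fix a small $\delta>0$. Let $0\le\chi(y)\le1$ be smooth, equal to $1$ for $y\le1-2\delta$ and to $0$ for $y\ge1-\delta$. The function $-A/\Omega^2=(1-y)/(1+y)$ is at least $\delta/2$ on the support of $\chi$, and at most $\chi+2\delta$ everywhere. Add $2\chi/(27\delta^2\Omega)$ to $G$, and call the resulting form $\E_1$. For large $a$, (\ref{basic}) and (\ref{garding}) give
\[
-\E_1\le n[\chi]+3\delta n,\qquad
\E_1'\le-\frac{n[\chi]+3\delta n}{27\delta}\le-\frac n{10}.
\]
So $\E_1$ eventually becomes negative, and $-\E_1$ then grows at least like $a^{1/(27\delta)}$. As $\delta$ is arbitrary, $n$ outgrows every power of $a$.

Since $\E_0<0$, (\ref{key}) implies $n\le4a^2\|u\|^2$. On the other hand $\hO\ge a^3\sqrt V$, so $\int\sqrt V|u|^2\le4\|u\|^2/a$. Eventually at least half of $\|u\|^2$ therefore comes from $\mathcal U$, and $\psi$ is false.
\medskip

\noindent{\it Transport of true wave functions.} Now suppose that $\E_0\ge0$ on $[\alpha_*,\infty)$, and normalize $n(\alpha_*)\le1$. Then (\ref{apriori}) holds for all $b$, so $\int_{\alpha_1}^\infty n/a\le C/a_1$.

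Let $q_+,q_-\in S(1)$ be real and vanish for $y\le2$. Assume that both differ from one function of $(\alpha,H)$ by elements of $S(\rho)$. On their support, $\omega=\sqrt A$ lies between $\Omega/\sqrt3$ and $\Omega$. Let $\E_q$ belong to
\[
F=\frac{q_++q_-}{2\omega},\qquad B=\frac{q_+-q_-}2,\qquad G=\frac{\{A,B\}-FA'}{2A},
\]
which satisfy the hypotheses of (\ref{basic}). Put $\langle q\rangle=[AF,F,B]$. By (\ref{garding}), $\langle q\rangle\ge-Cn/a$ whenever $q_\pm\ge0$. The second entry of $\E_q'$ is $((\omega F)'-\{\omega,B\})/\omega$, the first is $A$ times the second, and the third is $B'-\{\omega,\omega F\}$. In other words,
\begin{equation}
\E_q\simeq\langle q\rangle,\qquad\E_q'\simeq\langle\D q\rangle,\qquad
(\D q)_\pm=q_\pm'\mp\{\omega,q_\pm\}.
\label{transport}
\end{equation}
In particular,
\begin{equation}
\D q\le0\ \text{ on }[\alpha_1,\infty)\quad\Longrightarrow\quad
\E_q(\alpha)\le\E_q(\alpha_1)+C/a_1\ \text{ for }\alpha\ge\alpha_1 .
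\label{prop}
\end{equation}
We apply this twice. From now on $\chi$ is a smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We use the field velocity $\pi=p/a^3$ and the energy density $z=H/a^6=\pi^2+V$, for which $z'=-6\pi^2$.
\medskip

First, take $q_\pm^Z=\chi(z/Z-1)$ with $Z\ge1$. The symbol bounds are uniform in $Z$, and $\D q^Z\le0$. At fixed $\alpha_1$ we have $\E_{q^Z}(\alpha_1)\to0$ as $Z\to\infty$. For test data this is dominated convergence, and it extends to all data by the uniform bound. Given $\epsilon>0$, choose first $\alpha_1$ and then $Z$ large in (\ref{prop}). We obtain a $Z$, fixed from now on, with
\begin{equation}
\E_{q^Z}(\alpha)\le\epsilon\qquad\text{for all large }\alpha .
\label{tight}
\end{equation}

Second, we show that inflation ends. There is a smooth vector field $\xi$ with $\xi\cdot\nabla V=2V$, $\xi(0)=0$ and $D\xi(0)=1$. It is obtained by patching the Euler field of Morse coordinates at the origin to $2V\nabla V/|\nabla V|^2$. Put
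\[
r=\frac{3\,\xi\cdot\pi}{\sqrt z},\qquad\ell_\pm=\ln z+\kappa(z)\mp r ,
\]
with $\kappa$ to be chosen. Direct calculation gives
\[
r'=-\frac{3rV}z,\qquad
\{\omega,r\}=\frac{3(\pi\cdot D\xi\,\pi-V)}{z\sqrt{1-1/y}} .
\]
On bounded ranges of $z$ we therefore have
\[
(\D\ell)_\pm=-3-6\frac{d\kappa}{dz}\pi^2+\frac{3\pi\cdot(D\xi-1)\pi\pm3rV}z+O(1/y).
\]
Both $\xi$ and $D\xi-1$ are $O(\sqrt V)$ on compact sets. The last fraction is thus at most $\gamma(z)|\pi|\le\frac12+\frac12\gamma^2\pi^2$, with $\gamma$ locally bounded on $[0,\infty)$. Choose $\kappa$ smooth on $[0,\infty)$, with $d\kappa/dz\ge\gamma^2/12$ and $\kappa(z)\ge3\sup_{V\le z}|\xi|$. Then
\begin{equation}
\ell_\pm\ge\ln z,\qquad(\D\ell)_\pm\le-\tfrac52+O(1/y).
\label{escape}
\end{equation}
Choose $T$ with $\ell_\pm\le T$ for $z\le2Z$. For a new, large $\alpha_1$ and $\alpha\ge\alpha_1$, set
\[
q_\pm=\chi\big(\ell_\pm+2(\alpha-\alpha_1)-T\big).
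\]
Constants may now depend on $Z$, but not on $\alpha_1$. For $z\ge e^{T+1}$ we have $q_\pm=1$, and for smaller $z$ we have $\ell_\pm=\ln z+O(1)$. Since $y=a^2z$,
\begin{equation}
q_\pm=0\ \text{ for }y\le ca_1^2,\qquad q_\pm=1\ \text{ for }y\ge Ca_1^2 .
\label{support}
\end{equation}
Where $q_\pm$ varies, $z$ is bounded and $H$ is comparable to $\Omega^2$. There $r=3\xi\cdot p/\sqrt H$ obeys the bounds of $S(\rho)$, and the derivatives of $\ln z+\kappa(z)$ obey those of $S(1)$. So $q_\pm\in S(1)$, and omitting $r$ changes $q_\pm$ by an element of $S(\rho)$, uniformly in $\alpha_1$. By (\ref{escape}) and (\ref{support}), $\D q\le0$ once $a_1$ is large.

At $\alpha=\alpha_1$ we have $q_\pm\le q^Z_\pm$. By (\ref{apriori}) there are arbitrarily large $\alpha_1$ with $n(\alpha_1)\le C$. For such an $\alpha_1$, (\ref{garding}), (\ref{prop}) and (\ref{tight}) give $\E_q(\alpha)\le2\epsilon$ for all $\alpha\ge\alpha_1$. By (\ref{support}), either $q_\pm=1$ or $\theta\ge c/a_1^2$ at each point. Hence (\ref{garding}) yields
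\[
n\le2\E_q+C(\alpha_1)\,(\nu+n/a).
\]
The last bracket is integrable up to $\alpha=\infty$, so $\limsup\int_\alpha^{\alpha+1}n\le4\epsilon$. As $\epsilon$ was arbitrary, these averages tend to zero. Since $\|u\|^2\le n$ and $|(\|u\|^2)'|\le n$, also $\|u\|\to0$. This proves part (i) of Theorem 1.
\medskip

\noindent{\it Unitarity.} By part (i), $\LL$ is a linear space. The form $Q$ vanishes on it, because $|Q(\psi,\psi)|\le n/2$ and $Q$ is conserved. Hence $\|\psi^+\|_K=\|\psi^-\|_K$ on $\LL$, and it remains to show that $\LL$ projects onto both sectors. We proceed as in Weyl's limit point construction.

Given $f\in\HH^-$, let $\psi_b=f+R_bf$. By (\ref{wall}) and (\ref{key}),
\[
\E_0(b)\ge\Big(\frac{\lambda-1}{\lambda+1}-Ce^{-b}\Big)n(b)\ge0
\]
for large $b$, so (\ref{apriori}) applies. The $\psi_b$ are bounded in $\HH$. By weak lower semicontinuity, each weak limit point has bounded averages $\int_\alpha^{\alpha+1}n$. It cannot be false, so it is true, and its expanding part is $f$. Reversing the sign in (\ref{wall}) gives the same conclusion for $\HH^+$.

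Thus $\LL$ is the graph of a unitary operator $R$, and $R_bf\to Rf$ weakly. The convergence is strong because $\|R_bf\|_K\le\|Rf\|_K$. This proves (ii). Part (iii) follows from $Q(f+Rf,\psi)=Q(Rf,\psi^+-R\psi^-)$.
\medskip

\noindent{\it Complex curvature.} To prove Theorem 2, take $a_0\ge a_*$ and $\lambda=1$, and allow $\im k\ge0$. The term with $k$ is a bounded perturbation of the evolution, so the propagator is entire in $k$. Abbreviating $Q=Q(\psi,\psi)$, we now have $Q'=a^4\|u\|^2\im k$. For solutions obeying (\ref{wall}),
\begin{equation}
\|\psi^-\|_K^2\ge-Q(\alpha_0)=\tfrac12n(b)+\im k\int_{\alpha_0}^ba^4\|u\|^2d\alpha .
\label{flux}
\end{equation}
The map from wall data to $\psi^-$ is therefore bounded below, uniformly in $k$. It is invertible for real $k$, and so by continuity for all $\im k\ge0$. Hence $R_b(k)$ is a contraction, analytic in the upper half plane and continuous up to the real axis. By Montel's theorem, a sequence of the $R_b(k)$, with $b\to\infty$, converges weakly in the open half plane to an analytic family of contractions $\tilde R(k)$. We claim that {\it $\tilde R(1+i\varepsilon)$ is compact for $0<\varepsilon<1$.}
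\medskip

Let $k=1+i\varepsilon$ and $\psi=f+R_bf$ with $\|f\|_K\le1$. Constants may depend on $\varepsilon$, but not on $b$. Put
\[
x_1=a^2\|u\|,\qquad x_2=a^2\|\hO^{-1}v\|,\qquad J=a^4\re\langle v,\hO^{-2}u\rangle .
\]
By (\ref{flux}) we have $-1\le Q\le0$ on $[\alpha_0,b]$, $n(b)\le2$ and $\int x_1^2\le1/\varepsilon$.

The equation of motion is $v'=-A^wu+i\varepsilon a^4u$. It adds to $\E_0'$ in (\ref{key}) the compact form
\[
2\re\langle i\varepsilon a^4u,F^wv\rangle+2\varepsilon a^4\langle u,B^wu\rangle ,
\]
with $F$ and $B$ as in the definition of $\E_0$. The calculus gives $\|F^w\hO\|\le1+C/a$ and $\|B^w\|\le C/a$. Factoring $\theta/\Omega=F(\theta\Omega)F$, it also gives $|n[\theta]|\le C(x_1^2+x_2^2+n)/a$. Finally, $A^w\hO^{-2}\le1$ and $0\le(\hO^2)'\le6\hO^2$. These bounds yield
\[
\E_0'\ge-2\varepsilon x_1x_2-\frac Ca(x_1^2+x_2^2+n),\qquad
Q'=\varepsilon x_1^2,\qquad
J'\ge x_2^2-x_1^2-\frac{4x_1x_2}{a^2}.
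\]
For $\F=\E_0+2Q+\varepsilon J$ and large $a$, we conclude that
\[
\F'\ge\varepsilon(x_1-x_2)^2-\frac Ca(x_1^2+x_2^2+n)\ge-\frac{C'}a(x_1^2+n).
\]
From (\ref{key}) and $|J|\le x_1\sqrt n/a$ we also get
\[
|\F-(n+2Q)|\le\frac Ca(x_1^2+n),\qquad\text{hence}\qquad n\le2\F+4+x_1^2 .
\]
At the wall $n+2Q=J=0$, so $\F(b)\le Ce^{-b}$ by (\ref{key}). Gronwall's inequality, applied backwards from $b$, gives $\F\le C/a$. Thus $n+2Q\le C(1+x_1^2)/a$, and
\[
\int_{\alpha_1}^{\alpha_1+1}(n+2Q)\,d\alpha\le C/a_1\qquad\text{for large }\alpha_1\le b-1 .
\]

The forms $n-\E_0$, $\E_0'$ and $Q'$ are compact on every slice. By dominated convergence, the last integral therefore differs from $(n+2Q)(\alpha_0)=4\|R_bf\|_K^2$ by a compact form $\mathcal C$ in the data at $\alpha_0$. This form depends on $\alpha_1$, but not on $b$. Passing to the weak limit,
\[
4\|\tilde Rf\|_K^2\le C/a_1+\mathcal C(f+\tilde Rf).
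\]
Along a weakly null sequence $f_j$ the last term tends to zero. Since $a_1$ is arbitrary, $\tilde Rf_j\to0$, which proves the claim.
\medskip

The Poisson kernels span a dense subspace of $L^1(\mathbb{R})$. Consequently, if uniformly bounded analytic functions converge pointwise in the half plane, their boundary values converge when integrated against any $L^1$ function. For $0<k<1$, Theorem 1 gives $R_b(k)\to R(k)$. It follows that the functions $Q(\psi_j^+,\tilde R(k)\psi_j^-)$ have the boundary values $Q(\psi_j^+,R(k)\psi_j^-)$ almost everywhere on $(0,1)$. As $j\to\infty$, they tend to zero on the segment $k=1+i\varepsilon$ by the claim, and hence in the whole half plane by Vitali's theorem. Using the Poisson kernels once more, together with (\ref{P}), we obtain (\ref{half}).
\medskip

Finally, the argument that produced $\mathcal C$ shows that $n(\alpha)-n(\alpha_0)$ is compact for every $k$ and every $\alpha\ge\alpha_*$. The components of $\psi_j$ orthogonal to $\LL$, with respect to either $K_a$ or $K_{a_0}$, tend weakly to zero. The two distances of $\psi_j$ from $\LL$ therefore agree asymptotically, as do its two norms. This proves the remark following Theorem 2.

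\end{document}
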